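\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[textwidth=13.5cm, textheight=21cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thrm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}
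\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bS}{\overline S}

\begin{document}
\title[An algebraic model for ordinary equivariant cohomology]{An algebraic model for modules over ordinary equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any compact Lie group and let $H\underline{\bZ}$ be the Eilenberg--MacLane $G$--spectrum of the constant Mackey functor. We show that, once a single integer depending on $G$ is inverted, $H\underline{\bZ}$--modules in genuine $G$--spectra are modelled by differential objects in an explicit graded abelian category. This category is the $\mathrm{Proj}$ of a ring of divided difference operators. The result holds $p$--locally and mod $p$ whenever $p$ does not divide the order of the Weyl group and $p\geq \operatorname{rank}G+2$. In contrast to the rational models, this one retains torsion.
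\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\textbf{Modelling $G$--spectra beyond the rationals}}
Let $G$ be a compact Lie group. An algebraic model for a category of $G$--spectra is a graded abelian category $\cA$ whose differential objects $d\cA$ present the same homotopy theory. Greenlees conjectured that rational $G$--spectra always have one \cite{GreenleesConj}. Rationalising is the price paid for such a complete answer, and it is a high one: it discards Smith theory and all torsion in the cohomology of orbit spaces.

Non-equivariantly the price can be reduced. Rational spectra are $H\bQ$--modules, and the description by chain complexes extends to modules over $H\bZ$. The equivariant counterpart of $H\bZ$ studied here is the spectrum $H\underline\bZ$, which represents $X\mapsto H^*(X/G;\bZ)$ and extends it to an $RO(G)$--graded theory \cite{LMS}. This paper gives an algebraic model for its modules, for every compact Lie group, away from finitely many primes.\\

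\paragraph{\textbf{Existing work}}
Algebraic models for rational $G$--spectra have been constructed for tori \cite{GreenleesShipley}, for $SO(3)$ \cite{Kedziorek}, for the toral part of any $G$ \cite{GreenleesToral,BGK}, and recently for $SU(3)$, $Sp(2)$ and their subgroups \cite{GreenleesSU3,GreenleesSp2}.

When $G$ is finite, the Morita theory of \cite{SchwedeShipley} identifies $H\underline\bZ$--modules with complexes of cohomological Mackey functors. The geometry of this category is studied in \cite{BalmerGallauer}. The argument depends on the fact that maps between orbits are concentrated in degree zero, which fails in positive dimension. For tori there is an integral algebraic description of the Borel theory \cite{Franz}. We know of no earlier algebraic model for genuine $H\underline{\bZ}_{(p)}$--modules or $H\underline{\mathbb F}_p$--modules over a group of positive dimension.\\

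\paragraph{\textbf{Main result}}
Let $T$ be a maximal torus of $G$ and $r$ its dimension. Put $N=N_G(T)$ and $W=N/T$. We do not assume that $G$ is connected.

Call a subring $k\subseteq\bQ$ \textbf{good} for $G$ if $|W|$ is invertible in $k$ and there is an integer $n>1$ such that
\begin{equation}\label{eq:good}
n\equiv 1 \pmod{|W|},\qquad n,\ n-1,\ n^2-1,\ \dots,\ n^r-1\in k^\times .
\end{equation}
Taking $n=|W|+1$ shows that $\bZ[1/m]$ is good for a suitable $m$. Taking $n$ to be a primitive root modulo $p$ shows that $\bZ_{(p)}$ is good whenever $p\nmid |W|$ and $p\geq r+2$. This covers all odd primes for $SO(3)$, and all primes $p>d$ for $SU(d)$.

\begin{thrm}
Let $G$ be a compact Lie group, $k$ a good ring for $G$ and $R$ a commutative $k$--algebra. The $\infty$--category of $H\underline R$--modules in genuine $G$--spectra is equivalent to the $\infty$--category obtained from $d\cA(G;R)$ by inverting the homology isomorphisms.
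\end{thrm}

We call $d\cA(G;R)$ the \textbf{algebraic model for $H\underline R$--modules}. The abelian category $\cA(G;R)$ consists of graded modules over $\cH\otimes R$, modulo torsion modules, where
\[
\cH=\bigoplus_U\ \langle U\rangle\cdot\cD .
\]
Here $U$ runs over the finite $W$--invariant multisets of weights, $\langle U\rangle$ is spanned by the products of submultisets of $U$, and $\cD$ is generated by $W$ and the divided difference operators. The precise definitions are in Section \ref{sec:model}, and the Main Theorem is proved as Theorem \ref{thm:main}.

For connected $G$ the model depends only on the reflection representation of $W$ over $k$. It follows, for example, that $Sp(d)$ and $SO(2d+1)$ have equivalent categories of $H\underline\bZ_{(p)}$--modules for $p\geq d+2$ (Corollary \ref{cor:rootdata}).

The theorem has three limitations. It concerns modules over $H\underline R$ rather than over the sphere, so it does not contain Greenlees' conjecture. It excludes finitely many primes, and we do not know whether the bound $p\geq r+2$ is optimal. Finally, the equivalence is not claimed to be monoidal.\\

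\paragraph{\textbf{Contribution of this paper}}
The main difficulty is formality. Rational models are obtained from formality of the cochain algebras of classifying spaces, and this tool is not available in the presence of $p$--torsion. Power maps of the torus do act on everything, but modulo $p$ they distinguish weights only up to multiples of $p-1$.

We get around this by using two families of generators. The first consists of orbits of $N$. Maps between these lie in degrees $0$ to $r$, a range short enough for a power map to force formality. This equips the whole category with a grading by \emph{integer} weights. The second family consists of representation spheres induced from $T$. Maps between these are spread over an unbounded range of degrees, but they are pure for the weights just constructed. A second formality statement follows, and it produces the ring $\cH$.

We have borrowed several ideas. The passage from $G$ to $N$ is the method of K\c{e}dziorek \cite{Kedziorek}, developed further in \cite{BGK}. Deducing formality from a grading automorphism goes back to Sullivan \cite{Sullivan}; versions with torsion coefficients are in \cite{CiriciHorel,DrummondColeHorel}. Proposition \ref{prop:spheres} is an analogue for tori of calculations for elementary abelian groups \cite{HollerKriz,HausmannSchwede}. The idea of covering the category by loci where Euler classes or orientation classes are invertible comes from \cite{BalmerGallauer}. The ring $\cH$ is a homogenised form of the nil Hecke ring \cite{KostantKumar}, and $\cA(G;R)$ is a $\mathrm{Proj}$ in the sense of \cite{ArtinZhang}.\\

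\paragraph{\textbf{Outline of the paper}}
Section \ref{sec:general} determines which subgroups matter, reduces from $G$ to $N$ and makes two calculations for tori. Section \ref{sec:model} describes the algebraic model and identifies $\cH$ with a ring of maps between generators. Section \ref{sec:formality} proves the two formality statements. Section \ref{sec:comparison} completes the comparison.\\

\paragraph{\textbf{Notation}}
We fix a good ring $k$ and write $H=H\underline k$. We write $\Mod(G)$ for the stable $\infty$--category of $H$--modules in genuine $G$--spectra, and $\Map$ for mapping spectra. We pass freely between $k$--linear stable $\infty$--categories and dg categories over $k$ \cite{Cohn}. Degrees are homological, subgroups are closed, and $\Phi^K$ denotes geometric fixed points. Roots are those of the identity component $G_0$.

\section{General results for $H$--modules}\label{sec:general}

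We begin in Section \ref{sec:admissible} with the subgroups that $H$--modules can see. Section \ref{sec:normaliser} compares $G$ with $N$, and Section \ref{sec:torus} contains the calculations on which the rest of the paper depends. The ring $k$ is also good for $N$ and for $T$, so general statements apply to these groups as well.

\subsection{Admissible subgroups}\label{sec:admissible}
The Mackey functor $\underline k$ is the quotient of the Burnside functor $\underline\pi_0(S^0)\otimes k$ by the kernel of restriction to the trivial group. It is a commutative Green functor, so $H$ is a commutative algebra in $G$--spectra. We have $\pi_*^KH=k$ for all $K$. The class of a finite $K$--complex $A$ in this group is the Euler characteristic $\chi(A)$.

\begin{lem}\label{lem:inflation}
Let $F$ be a normal subgroup of a compact Lie group $\Gamma$. Then $H^F\simeq H$ as commutative algebras in $\Gamma/F$--spectra. For every $\Gamma/F$--spectrum $X$ we have $\pi_*^\Gamma(H\wedge X)\cong\pi_*^{\Gamma/F}(H\wedge X)$.
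\end{lem}
\begin{proof}
The homotopy Mackey functor of $H^F$ is concentrated in degree zero, takes the value $k$ everywhere, and has identity restrictions. The unit therefore identifies it with $\underline k$. The second claim follows from the projection formula $(H\wedge X)^F\simeq H^F\wedge X$.
\end{proof}

\begin{defn}
A subgroup $K\subseteq T$ is \textbf{admissible} if no prime factor of $|\pi_0K|$ is invertible in $k$. For $J\subseteq T$ we write $J^\flat$ for the largest admissible subgroup of $J$. Its index is finite and invertible in $k$.
\end{defn}

For $k=\bZ_{(p)}$ the admissible subgroups are those whose component group is a $p$--group. An admissible group has no non-trivial homomorphism to a finite group of invertible order.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item $\Phi^KH\simeq0$ unless $K$ is conjugate to an admissible subgroup.
\item Let $f$ be a map of $G$--spaces such that $f^K$ is a $k$--homology isomorphism for all admissible $K$. Then $H\wedge f_+$ is an equivalence.
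\item For $J\subseteq T$, the map $H\wedge G/J^\flat_+\to H\wedge G/J_+$ is an equivalence.
\item The modules $H\wedge G/K_+$ with $K$ admissible are compact generators of $\Mod(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a finite $K$--complex $A$ we have $\chi(A)=\chi(A^K)$ in the ring $\pi_0\Phi^KH$. If $K$ is not subconjugate to $T$, take $A=G/T$, for which $\chi(A)=|W|$. If $K\subseteq T$ is not admissible, take $A=K/K^\flat$. In both cases a unit equals zero, which proves (1).

Part (2) follows, because geometric fixed points detect equivalences and $\Phi^KH$ is a $k$--algebra.

For (3) we may take $G=T$ and then induce. An admissible $K$ lies in $J$ exactly when it lies in $J^\flat$. In that case the map of $K$--fixed points is a covering of tori of invertible degree, so (2) applies.

Finally, suppose $\pi_*^KX=0$ for all admissible $K$. By (3), the restriction of $X$ to $T$ is zero. By (1), all geometric fixed points of $X$ vanish.
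\end{proof}

\subsection{Restriction to the normaliser}\label{sec:normaliser}
For a root $\alpha$, let $G_\alpha$ be the connected subgroup generated by $T$ and the corresponding rank one subgroup. Let $s_\alpha\in W$ be its reflection. If $K\subseteq\ker\alpha$, then $G_\alpha$ centralises $K$, so $s_\alpha$ acts on $\pi_*^KX$ for every $X\in\Mod(N)$.

\begin{prop}\label{prop:normaliser}
The functor $\Res:\Mod(G)\to\Mod(N)$ is fully faithful. Its essential image is the subcategory $\cS$ of those $X$ such that $s_\alpha$ acts trivially on $\pi_*^KX$ for every root $\alpha$ and every admissible $K\subseteq\ker\alpha$.
\end{prop}
\begin{proof}
Let $K$ be admissible, let $Z$ be the identity component of $C_G(K)$, and put $N_Z=N\cap Z$. If $g^{-1}Kg\subseteq N$, then $g^{-1}Kg\subseteq T$, since $K$ has no non-trivial map to $W$. So $gTg^{-1}$ is a maximal torus of $Z$, and $g\in ZN$. Hence
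\[
(G/N)^K=Z/N_Z .
\]
This space is $k$--acyclic. Indeed, $|N_Z/T|$ is invertible, so its homology is a summand of $H_*(Z/T;k)$. It is therefore free and even, and its Euler characteristic is $1$. By Lemma \ref{lem:support}(2), the counit $\Ind\Res X=G/N_+\wedge X\to X$ is an equivalence. Thus $\Res$ is fully faithful.

The image lies in $\cS$ because $G_\alpha$ is connected. Conversely, let $X\in\cS$ and let $C$ be the cofibre of $X\to\Res\Ind X$. Then $C\in\cS$ and $\Ind C\simeq0$. Suppose that $C\not\simeq0$, and choose a minimal admissible $K$ with $\pi_*^KC\neq0$. By Lemma \ref{lem:support}(3), $C$ vanishes on all proper subgroups of $K$. Hence $\Phi^KC\simeq C^K$.

The description of $(G/N)^K$ gives
\[
\Phi^K\Ind C\simeq (Z_+\wedge\Phi^KC)_{hN_Z}.
\]
(The natural map is an equivalence on suspension spectra of orbits, and both sides preserve colimits.) The group $\pi_0N_Z$ is generated by the $s_\alpha$ with $K\subseteq\ker\alpha$, so it acts trivially on $\pi_*\Phi^KC$. The Atiyah--Hirzebruch spectral sequence over the acyclic manifold $Z/N_Z$ now gives $\pi_*\Phi^K\Ind C\cong\pi_*^KC\neq0$. This is a contradiction.
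\end{proof}

\subsection{Orbits and representation spheres for a torus}\label{sec:torus}

\begin{lem}\label{lem:orbits}
For $J,K\subseteq T$, restriction to the trivial group
\[
\pi_*^J(H\wedge T/K_+)\lra H_*(T/K;k)
\]
is injective. In particular the source is free over $k$ and lies in degrees $0$ to $r$.
\end{lem}
\begin{proof}
Put $T'=T/K$, and let $J'$ be the image of $J$ in $T'$, of dimension $d$. By Lemma \ref{lem:inflation} the source is $\pi_*^{J'}(H\wedge T'_+)$. As $J'$ acts freely, the Adams isomorphism \cite[II.7]{LMS} identifies this group with $H_{*-d}(T'/J';k)$. It identifies restriction with the transfer of $T'\to T'/J'$.

The group $H_*(T'/J';k)$ is torsion free. Rationally, the transfer sends a class to the product of any lift with the fundamental class of $J'$. So it is injective.
\end{proof}

Let $M$ be the character lattice of $T$ tensored with $k$. Let $S=\Sym_kM$, with $M$ in degree $-2$. For $X\in\Mod(T)$ put
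\[
b(X)=\pi_*(X^{hT}),
\]
a module over $b(H)=S$. For a complex representation $U$ of $T$, put $\bS^U=\Sigma^{-2\dim U}S^U$, and write $\bS^{-U}$ for its inverse. The Thom isomorphism identifies $b(H\wedge\bS^{\pm U})$ with $S$.

For a character $\lambda$, the inclusion $S^0\to S^\lambda$ defines $a_\lambda\in\pi_{-2}^T(H\wedge\bS^\lambda)$. If $\lambda\ne0$, there is an exact sequence
\begin{equation}\label{eq:gysin}
\cdots\lra\pi^T_{*+2}X\xrightarrow{\ a_\lambda\ }\pi_*^T(\bS^\lambda\wedge X)\lra\pi_*^{\ker\lambda}X\lra\pi^T_{*+1}X\lra\cdots .
\end{equation}
Taking $X=H$ shows that there is a unique $u_\lambda\in\pi_0^T(H\wedge\bS^\lambda)$ restricting to $1$ on $\ker\lambda$. We put $u_0=1$. In $b(H\wedge \bS^\lambda)=S$ the classes $u_\lambda$ and $a_\lambda$ become $1$ and $\lambda$ respectively.

\begin{defn}
For a finite multiset $U=\{\lambda_1,\dots,\lambda_d\}$ in $M$, let $\langle U\rangle\subseteq S$ be the $k$--span of the products $\prod_{i\in I}\lambda_i$ with $I\subseteq\{1,\dots,d\}$. We identify a representation with its multiset of weights.
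\end{defn}

\begin{prop}\label{prop:spheres}
For every complex representation $U$ of $T$, the map
\[
\pi_*^T(H\wedge\bS^U)\lra b(H\wedge\bS^U)=S
\]
is injective with image $\langle U\rangle$.
\end{prop}
\begin{proof}
Products of the classes $a_\lambda$ and $u_\lambda$ show that the image contains $\langle U\rangle$. The statement can be checked after localising, so we assume that $k$ is local. We use induction on $\dim U$, for all tori simultaneously.

Passing to a quotient torus embeds its ring $S$ in that of $T$. So by Lemma \ref{lem:inflation} we may assume that $U$ is faithful, and we may assume $T\neq1$. The weights of $U$ then span $M$. Since $k$ is local, one of them, say $\lambda$, is part of a basis of $M$. The identity component $K$ of $\ker\lambda$ has invertible index in $\ker\lambda$, so $\pi_*^{\ker\lambda}=\pi_*^K$ by Lemma \ref{lem:support}(3).

Write $U=U'\oplus\lambda$. By induction, $\pi_*^T(H\wedge\bS^{U'})$ and $\pi_*^K(H\wedge\bS^{U'})$ are even. So \eqref{eq:gysin} becomes
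\[
0\lra\langle U'\rangle\xrightarrow{\ a_\lambda\ }\pi_*^T(H\wedge\bS^U)\lra\langle U'|_K\rangle\lra0 .
\]
This maps to the exact sequence $0\to S\xrightarrow{\lambda}S\to S/(\lambda)\to0$, injectively on the outer terms. Injectivity follows. The submodule $u_\lambda\langle U'\rangle$ surjects onto $\langle U'|_K\rangle$, so the image is $\langle U'\rangle+\lambda\langle U'\rangle=\langle U\rangle$.
\end{proof}

\section{The algebraic model}\label{sec:model}

We first define the groups $\cH_U$. We then realise them as groups of maps in $\Mod(G)$, which shows that they form a ring. The categories $\cA(G;R)$ and $d\cA(G;R)$ are defined in Section \ref{sec:categories}.

\subsection{The ring $\cH$}
Let $Q$ be the graded twisted group algebra $S[\alpha^{-1}\mid\alpha\text{ a root}]\rtimes W$. Let $\cD\subseteq Q$ be the $k$--subalgebra generated by $W$ and the elements
\[
\partial_\alpha=\alpha^{-1}(1-s_\alpha),
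\]
which have degree $2$.

\begin{defn}
Let $\cU$ be the monoid of finite $W$--invariant multisets in $M$. We write $U'\geq U$ if $U'=U+V$ for some $V\in\cU$. For $U\in\cU$, put
\[
\cH_U=\langle U\rangle\cdot\cD\subseteq Q .
\]
\end{defn}

Multiply each $W$--orbit in $U$ by the least positive integer which turns its elements into characters. This integer is a unit in $k$, so $\langle U\rangle$ is unchanged. In this way we regard $U$ as a complex representation of $T$ with $wU\cong U$ for all $w\in W$. Define compact objects
\[
E_U=H\wedge\bS^{-U},\qquad Z_U=\Ind_T^NE_U,\qquad X_U=\Ind_T^GE_U
\]
of $\Mod(T)$, $\Mod(N)$ and $\Mod(G)$. Note that $\pi_*\Map(X_U,X)=\pi_*^T(\bS^U\wedge X)$.

We recall the Bruhat decomposition. After a choice of positive roots, the $T$--space $G/T$ has one cell for each $w\in W$. This cell is a complex representation $V_w$ centred at $wT$, and its boundary lies in cells of smaller dimension. Write $w=s_{\alpha_1}\cdots s_{\alpha_\ell}\,\omega$, where the $\alpha_i$ are simple, the product of reflections is reduced, and $\omega$ preserves the positive roots. Up to sign, the weights of $V_w$ are
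\[
\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i),\qquad 1\le i\le\ell .
\]
We write $e_w$ for their product.

Consequently, the restriction of $X_U$ to $T$ has a finite filtration with one subquotient $H\wedge S^{V_w}\wedge\bS^{-wU}$ for each $w$. This gives the following facts.
\begin{itemize}
\item The $S$--module $b(X_U)$ is free and even.
\item The map $b(Z_U)\to b(X_U)$ becomes an isomorphism when the roots are inverted.
\end{itemize}
The module $b(Z_U)$ is free over $S\rtimes W$ on the Thom generator $1_U$ of $b(E_U)$. Hence $b(X_U)$ embeds in $Q\cdot1_U$, and every map $f:X_{U'}\to X_U$ determines an element $\rho(f)\in Q$ by
\[
f(1_{U'})=\rho(f)\cdot1_U .
\]
Clearly $\rho(f\circ g)=\rho(g)\rho(f)$.

\begin{prop}\label{prop:hecke}
For $U,V\in\cU$, the map $\rho:\pi_*\Map(X_{U+V},X_U)\to Q$ is injective with image $\cH_V$.
\end{prop}
\begin{proof}
The source is $\pi_*^T(\bS^{U+V}\wedge X_U)$, and $\rho$ is its comparison map to $b$. Since $wU\cong U$, the cell $w$ contributes $\pi_*^T(H\wedge S^{V_w}\wedge\bS^V)$. By Proposition \ref{prop:spheres} these groups are even and inject into the Borel groups. Therefore the exact sequences of the filtration are short exact, and $\rho$ is injective.

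Let $I_V$ be the image of $\rho$. The inclusion of the centre of the cell $w$ induces multiplication by $\pm e_w$ on $b$. So if we filter $Q$ by the dimensions of the cells, the associated graded of $I_V$ is
\begin{equation}\label{eq:leading}
\bigoplus_{w\in W}e_w^{-1}\langle V_w\oplus V\rangle\, w .
\end{equation}

The fixed points $wT$ show that $W\subseteq I_0$. Next consider the two-cell subspace $G_\alpha/T\cong S^\alpha$. The same argument gives a class of degree $2$ on it which restricts to $u_\alpha$ on the top cell. Under the Thom isomorphism, its Borel image is the equivariant fundamental class of $G_\alpha/T$. By the localisation formula this is $\pm\partial_\alpha$. As $I_0$ is a ring, $\cD\subseteq I_0$. Maps induced from $T$ show that $\langle V\rangle\subseteq I_V$. Composing, we obtain $\cH_V\subseteq I_V$.

Finally, with $w$ written as above, consider the products $y_1\cdots y_\ell\,\omega\in\cD$, where each $y_i$ is $s_{\alpha_i}$ or $\partial_{\alpha_i}$. The coefficient of $w$ in such a product is $\pm\prod\beta_i^{-1}$, taken over the $i$ with $y_i=\partial_{\alpha_i}$. All its other terms belong to cells of smaller dimension. Multiplying these products by $\langle V\rangle$ gives all of \eqref{eq:leading}. Hence $\cH_V=I_V$.
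\end{proof}

\begin{cor}\label{cor:ring}
Each $\cH_U$ is a finitely generated free $k$--module concentrated in even degrees, and $\cH_U\cH_V=\cH_{U+V}$. In particular $\cH=\bigoplus_{U\in\cU}\cH_U$ is a ring graded by $\cU\times\bZ$.
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:leading}. Composition of maps gives $\cH_U\cH_V\subseteq\cH_{U+V}$. The reverse inclusion holds because $\langle U+V\rangle=\langle U\rangle\langle V\rangle$.
\end{proof}

\subsection{The categories $\cA(G;R)$ and $d\cA(G;R)$}\label{sec:categories}
Let $R$ be a commutative $k$--algebra. By a module we mean a $\cU\times\bZ$--graded left module over $\cH\otimes_kR$.

\begin{defn}
A module is \textbf{torsion} if each of its homogeneous elements is annihilated by $\cH_V$ for some $V\in\cU$.
\end{defn}

Torsion modules are closed under submodules, quotients and sums. They are closed under extensions too. Suppose that $\cH_Vx$ lies in a torsion submodule. It is finitely generated over $k$, so a single $\cH_{V'}$ annihilates it, and then $\cH_{V'+V}x=0$ by Corollary \ref{cor:ring}.

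\begin{defn}
The category $\cA(G;R)$ is the Serre quotient of the category of modules by the torsion modules. It is a Grothendieck category, graded by the shift in the $\bZ$--degree. An object of $d\cA(G;R)$ is an object of $\cA(G;R)$ with a differential of degree $-1$.

For an $H\underline R$--module $X$, we define $\pi^\cA_*(X)\in\cA(G;R)$ to be the image of the module $\bigoplus_{U\in\cU}\pi_*^T(\bS^U\wedge X)$.
\end{defn}

\begin{rmk}
For a torus, $\cH=\bigoplus_U\langle U\rangle$ is commutative. Take the circle, with generating character $t$, and $k=\bZ_{(p)}$. The classes $a_i=a_{p^it}$ and $u_i=u_{p^it}$ satisfy
\[
a_{i+1}u_i=p\,a_iu_{i+1}.
\]
Rationally these relations identify the projective lines with coordinates $[a_i:u_i]$. Modulo $p$ they describe a chain of projective lines, one for each cyclic $p$--subgroup. For $SO(3)$ one adds the algebra $\cD$, which has basis $1,s,\partial$ and relations $s^2=1$, $\partial^2=0$ and $s\partial=\partial=-\partial s$.
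\end{rmk}

\section{Formality}\label{sec:formality}

Let $\cX$ be the dg category with objects $X_U$, for $U\in\cU$. Its morphisms from $X_{U'}$ to $X_U$ are $\Map(X_{U'},X_U)$ if $U'\geq U$, and zero otherwise. Proposition \ref{prop:hecke} describes the homology of $\cX$. The aim of this section is to show that $\cX$ is quasi-isomorphic to its homology.

\subsection{Formality of the orbits}

\begin{lem}\label{lem:criterion}
Let $\cP$ be a dg category over $k$ whose homology groups are free and lie in degrees $0$ to $r$. Let $q\in k^\times$ be such that $q^j-1\in k^\times$ for $1\leq j\leq r$. Suppose that $\cP$ has an endomorphism, in the homotopy category of dg categories, which fixes the objects and acts on homology in degree $j$ by $q^j$. Then $\cP$ is quasi-isomorphic to $H_*\cP$, by a quasi-isomorphism inducing the identity on homology.
\end{lem}
\begin{proof}
We use the standard comparison of dg and $A_\infty$--categories \cite{COS}. Since the homology is free, homotopy transfer gives a minimal $A_\infty$--structure $(m_i)$ on $H_*\cP$. It also gives an $A_\infty$--endofunctor $(f_i)$ whose linear term $f_1=\sigma$ is multiplication by $q^j$ in degree $j$. The map $m_i$ has degree $i-2$, and $f_i$ has degree $i-1$. Any operation of degree greater than $r$ vanishes.

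Fix $2\leq i\leq r+1$, and let $h$ be an $i$--linear operation of degree $i-1$. Conjugate both structures by the automorphism of the bar construction with components $\mathrm{id}$ and $h$. This leaves $m_2$ and $f_1,\dots,f_{i-1}$ unchanged, and it changes $f_i$ by
\[
h\sigma^{\otimes i}-\sigma h=(1-q^{i-1})\,h\sigma^{\otimes i}.
\]
We can therefore arrange successively that $f_2=\dots=f_{r+1}=0$. The functor is now strict, so $\sigma m_i=m_i\sigma^{\otimes i}$. This says that $(q^{i-2}-1)m_i=0$. Hence $m_i=0$ for all $i\geq3$.
\end{proof}

For admissible $K$, put $P_K^T=H\wedge T/K_+$ and $P_K^N=H\wedge N/K_+$. Let $\cO_T$ and $\cO_N$ be the graded categories formed by the homotopy groups of the mapping spectra between these objects. Induction gives a functor $\cO_T\to\cO_N$. We write $D(\cO)$ for the derived $\infty$--category of dg presheaves on $\cO$.

\begin{prop}\label{prop:orbitformal}
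There are $k$--linear equivalences
\[
\Mod(T)\simeq D(\cO_T),\qquad \Mod(N)\simeq D(\cO_N),
\]
which send $X$ to a dg presheaf with homology $K\mapsto\pi_*^KX$. Under them, $\Ind_T^N$ corresponds to derived extension of scalars along $\cO_T\to\cO_N$.
\end{prop}
\begin{proof}
To treat the two categories and the functor together, consider the $k$--linear stable $\infty$--category of triples $(X,Y,X\to\Res Y)$, with $X\in\Mod(T)$ and $Y\in\Mod(N)$. Let $\cP$ be the full subcategory on the triples
\[
(P^T_K,P_K^N,\mathrm{unit})\qquad\text{and}\qquad(0,P^N_K,0).
\]
Maps between objects of the first kind are those of $\Mod(T)$. Maps out of objects of the second kind are those of $\Mod(N)$. There are no maps from the first kind to the second. So $\cP$ consists of the two categories of generators, together with the bimodule $\Map(P^N_J,\Ind P_K^T)$ which represents induction. By Lemma \ref{lem:support}(4) and Morita theory \cite{SchwedeShipley}, it suffices to show that $\cP$ is formal.

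As a $T$--space, $N/K$ is a disjoint union of orbits. So by Lemma \ref{lem:orbits} the homology of $\cP$ is free and lies in degrees $0$ to $r$. Moreover, a map between orbits is determined by the image of the class of the base point in underlying homology.

Choose $n$ as in \eqref{eq:good}. The class of the extension $N$ in $H^2(W;T)$ is annihilated by $|W|$, hence fixed by $n$. So the $n$th power map of $T$ extends to a homomorphism $\psi:N\to N$ inducing the identity on $W$. It is surjective, and its kernel $F\subseteq T$ is finite of invertible order.

Lemma \ref{lem:inflation} gives a map of commutative algebras $\psi^*H\to H$, where $\psi^*$ is inflation along $\psi$. Define
\[
\Psi(X)=H\wedge_{\psi^*H}\psi^*X
\]
on $\Mod(N)$, and likewise on $\Mod(T)$. These functors are $k$--linear. They commute with restriction from $N$ to $T$, and they do not change underlying non-equivariant spectra. In particular $\Psi$ acts on triples.

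If $K$ is admissible then $\psi(K)=K$. So $\psi^*(N/K)\cong N/KF$, and $(KF)^\flat=K$. By Lemma \ref{lem:support}(3), the $N$--map
\[
N/K\lra\psi^*(N/K),\qquad xK\mapsto\psi(x)K,
\]
induces an equivalence $\iota:P_K^N\to\Psi P_K^N$. It restricts to a similar equivalence for $T$. Thus $f\mapsto\iota^{-1}\Psi(f)\iota$ defines an endomorphism of $\cP$ which fixes the objects.

On underlying homology $\iota$ acts on $H_j(N/K;k)$ by $n^j$, because $\psi$ preserves each component and is the $n$th power map up to translation. Maps are determined by their values on base points, so the endomorphism acts in degree $j$ by $n^{-j}$. Lemma \ref{lem:criterion} applies with $q=n^{-1}$.
\end{proof}

\subsection{Weights}
We now identify $\Mod(T)$ with $D(\cO_T)$ and $\Mod(N)$ with $D(\cO_N)$.

\begin{defn}
A \textbf{weighted module} over $\cO_T$ or $\cO_N$ is a dg presheaf with a second $\bZ$--grading, called weight. The differential preserves weight, and a morphism of degree $j$ in $\cO_T$ or $\cO_N$ raises it by $j$. A \textbf{lift} of an object $X$ is a weighted module $\widetilde X$ with an equivalence from its underlying dg presheaf to $X$. The lift is \textbf{linear} if the homology of $\widetilde X$ at the trivial subgroup has weight $j$ in each degree $j$.
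\end{defn}

Weights can be shifted without changing the underlying object. So sums and suspensions of objects with linear lifts have linear lifts. The representable presheaves are linear lifts of the orbits.

Call a weighted module \textbf{finite} if it is built from finitely many shifted representables. If $\widetilde X$ is finite, then $\Map(X,Y)$ is the direct sum of its components of each weight, for any lift $\widetilde Y$. The component of weight zero is the mapping complex in the derived category of weighted modules.

\begin{lem}\label{lem:lift}
For every complex representation $U$ of $T$ and every admissible $K$, the object $S^{-U}\wedge P^T_K$ has a finite linear lift.
\end{lem}
\begin{proof}
We use induction on $\dim U$. Suppose the claim holds for $U$ and all $K$, and let $\lambda$ be a character. The dual of $S(\lambda)_+$ is $\Sigma^{-1}S(\lambda)_+$, so there is a fibre sequence
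\[
S^{-U-\lambda}\wedge P_K^T\lra S^{-U}\wedge P^T_K\xrightarrow{\ f\ }\Sigma^{-1}S^{-U}\wedge P^T_K\wedge S(\lambda)_+ .
\]
Put $K'=K\cap\ker\lambda$. The group $T$ acts on the torus $T/K\times S(\lambda)$ by translation through the subtorus $T/K'$, and this subtorus has a complement. So the target of $f$ is a finite sum of suspensions of $S^{-U}\wedge P^T_{(K')^\flat}$. By induction, the source and target of $f$ both have finite linear lifts.

Since $S^{-U}$ is invertible, Lemma \ref{lem:orbits} shows that a map between these two objects is determined by its effect on underlying homology. A component of $f$ of non-zero weight acts as zero there, by linearity. So $f$ has weight zero, and its fibre has a finite lift.

Non-equivariantly $f$ is a split monomorphism. The underlying homology of the fibre is therefore the desuspension of a quotient of that of the target. It has weight $j+1$ in degree $j$, and a shift of weights makes the lift linear.
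\end{proof}

For each $U\in\cU$, choose a finite linear lift $\widetilde E_U$ of $E_U$. Its homology at the trivial subgroup is $k$, in degree and weight zero. By Proposition \ref{prop:orbitformal}, extension of scalars gives a finite lift $\widetilde Z_U$ of $Z_U$. Its homology at the trivial subgroup is $k[W]$, again in degree and weight zero.

To lift $X_U$ we use Proposition \ref{prop:normaliser}. For a root $\alpha$ and an admissible $K\subseteq\ker\alpha$, let $P_{K,\alpha}$ be the summand of $P^N_K$ cut out by the idempotent $(1-s_\alpha)/2$. (If there are roots, then $|W|$ is even, so $2$ is invertible.) This is a weighted module, and $\cS$ is the right orthogonal of the collection of all $P_{K,\alpha}$.

Let $\widetilde Z_U\to\widetilde X_U$ be the Bousfield localisation, in weighted modules, which kills all shifts of the $P_{K,\alpha}$. After we forget weights, its target lies in $\cS$ and its fibre is built from the $P_{K,\alpha}$. So it is the reflection of $Z_U$ into $\cS$, namely $Z_U\to\Res\Ind Z_U$. Thus $\widetilde X_U$ is a lift of $\Res X_U$.

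\subsection{Formality of the generators $X_U$}
The adjunctions
\[
\Map(X_{U'},X_U)\simeq\Map_N(Z_{U'},X_U)\simeq\Map_T(E_{U'},X_U)
\]
hold for the lifts as well, one weight at a time. Since $\widetilde E_{U'}$ is finite, $\Map(X_{U'},X_U)$ is the sum of its weight components. Choosing cofibrant models for the $\widetilde X_U$, we obtain a model for $\cX$ whose morphism complexes are graded by weight, compatibly with composition.

\begin{lem}\label{lem:pure}
If $U'\geq U$, the weight $i$ component of $\Map(X_{U'},X_U)$ has homology only in degree $2i$.
\end{lem}
\begin{proof}
Let $\Lambda=H_*(T;k)$ be the endomorphism algebra of the free orbit in $\cO_T$. It is exterior on $r$ generators of degree and weight one. Evaluation at the free orbit takes values in dg $\Lambda$--modules. It carries $\widetilde E_{U'}$ to a weighted module quasi-isomorphic to $k$, because the homology is concentrated in degree and weight zero. For a lift $\widetilde X$ of an object $X$ of $\Mod(T)$, we obtain a weight-preserving map
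\[
\pi_*\Map_T(E_{U'},X)\lra\pi_*\mathrm{RHom}_\Lambda(k,\widetilde X(1)).
\]
The free orbit generates the free $H$--modules. So the target is $\pi_*\Map_T(ET_+\wedge E_{U'},X)\cong b(X)$, and the map is the comparison with the Borel theory. For $X=X_U$ it is injective by Proposition \ref{prop:hecke}.

Call a bigraded group \emph{pure} if its weight $i$ part lies in degree $2i$. It remains to show that $b(X_U)$ is pure. The Koszul resolution shows that $S=\Ext_\Lambda(k,k)$ is pure. Since $\widetilde Z_U(1)\simeq k[W]$, the $S$--module $b(Z_U)$ is pure too.

Let $x\in b(X_U)$ be non-zero and homogeneous in degree and weight. For some product $e$ of roots, $ex$ lies in $b(Z_U)$. It is non-zero because $b(X_U)$ is free over $S$. Both $e$ and $ex$ have degree equal to twice their weight, so the same is true of $x$.
\end{proof}

\begin{thm}\label{thm:formal}
The dg category $\cX$ is quasi-isomorphic to $H_*\cX$, by a zig-zag inducing the identity on homology.
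\end{thm}
\begin{proof}
In weight $i$, keep all elements of degree greater than $2i$, together with the cycles of degree $2i$. This defines a dg subcategory $\cX'\subseteq\cX$. By Lemma \ref{lem:pure}, the inclusion is a quasi-isomorphism. So is the dg functor $\cX'\to H_*\cX$ which sends a cycle of weight $i$ and degree $2i$ to its class and kills the elements of higher degree.
\end{proof}

\section{The comparison}\label{sec:comparison}

It remains to recover the whole category from $\cX$. The essential point is that torsion modules do not arise from topology.

\begin{lem}\label{lem:detect}
Let $X\in\Mod(G)$. If $\bigoplus_{U\in\cU}\pi_*^T(\bS^U\wedge X)$ is a torsion $\cH$--module, then $X\simeq0$.
\end{lem}
\begin{proof}
Suppose $X\not\simeq0$. By Lemma \ref{lem:support}(4) there is a minimal subgroup $K\subseteq T$ with $\pi_*^KX\neq0$. For a character $\lambda$, put $\epsilon_\lambda=u_\lambda$ if $\lambda$ is trivial on $K$, and $\epsilon_\lambda=a_\lambda$ otherwise. For $J\subseteq T$ define
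\[
L^J=\colim_U\ \pi_*^J(\bS^U\wedge X).
\]
The colimit is over all finite multisets of characters, along multiplication by the classes $\epsilon_\lambda$. These classes commute by Proposition \ref{prop:spheres}.

For $J=K$ all the maps in this system are isomorphisms. For $u_\lambda$ this holds because it restricts to $1$ on $K$. For $a_\lambda$ it holds because $S(\lambda)$ has no $K$--fixed points and $X$ vanishes on all proper subgroups of $K$. Thus $L^K\neq0$.

Choose a basis $\lambda_1,\dots,\lambda_d$ for the characters of $T/K$, and put $J_i=\ker\lambda_1\cap\dots\cap\ker\lambda_i$. Then $J_0=T$, $J_d=K$ and $T/J_i=T/J_{i-1}\times S(\lambda_i)$. The sequence \eqref{eq:gysin} gives, in the colimit, an exact sequence
\[
\cdots\lra L^{J_{i-1}}\lra L^{J_{i-1}}\lra L^{J_i}\lra L^{J_{i-1}}\lra\cdots .
\]
So $L^T=0$ would imply $L^K=0$. Hence $L^T\neq0$.

The $W$--invariant multisets are cofinal, so there are $U\in\cU$ and a homogeneous $x\in\pi_*^T(\bS^U\wedge X)$ with non-zero image in $L^T$. For every $V\in\cU$, the product of the $\epsilon_\lambda$ over the weights of $V$ lies in $\langle V\rangle\subseteq\cH_V$, and it does not annihilate $x$. So the module is not torsion.
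\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a commutative $k$--algebra. The $\infty$--category of $H\underline R$--modules in $G$--spectra is equivalent to the localisation of $d\cA(G;R)$ at the homology isomorphisms. The differential object corresponding to $X$ has homology $\pi_*^\cA(X)$.
\end{thm}
\begin{proof}
We have $H\underline R\simeq H\otimes_kR$. The objects $X_U\otimes_kR$ are compact, and their mapping complexes are obtained from those of the $X_U$ by derived base change. By Theorem \ref{thm:formal}, Proposition \ref{prop:hecke} and Corollary \ref{cor:ring}, dg presheaves on $\cX\otimes_k^{\mathbb L}R$ are modelled by $\cU$--graded dg modules over $\cH\otimes_kR$. Write $D$ for their derived $\infty$--category. We obtain an adjunction
\[
F:D\rightleftarrows H\underline R\text{--modules}:\Gamma ,
\]
where $F$ sends the free module on a generator in degree $U$ to $X_U\otimes_kR$, and
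\[
H_*\Gamma X=\bigoplus_{U\in\cU}\pi_*^T(\bS^U\wedge X).
\]
Both functors preserve colimits. Let $D_{\mathrm{tors}}\subseteq D$ be the localising subcategory of objects with torsion homology.

We claim that the cofibre of the unit $Y\to\Gamma FY$ lies in $D_{\mathrm{tors}}$ for every $Y$. It is enough to check this when $Y$ is free on a generator in degree $U$. By the definition of $\cX$, the unit is then an equivalence in all degrees $U'\geq U$. So $\cH_U$ annihilates the homology of the cofibre, which proves the claim.

Let $C$ be the cofibre of the counit $F\Gamma X\to X$. By a triangle identity, $\Gamma C$ is the suspension of the cofibre of the unit at $\Gamma X$. So $\Gamma C\in D_{\mathrm{tors}}$, and $C\simeq0$ by Lemma \ref{lem:detect}. Thus $\Gamma$ is fully faithful and $F$ is a localisation.

If $FY\simeq0$, the claim shows that $Y\in D_{\mathrm{tors}}$. Conversely, if $Y\in D_{\mathrm{tors}}$, the claim shows that $\Gamma FY\in D_{\mathrm{tors}}$, and then $FY\simeq0$ by Lemma \ref{lem:detect}. Therefore $F$ induces an equivalence from $D/D_{\mathrm{tors}}$ to $H\underline R$--modules.

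Finally, let $\mathsf q$ be the quotient functor from modules to $\cA(G;R)$. It is exact, and it has a fully faithful right adjoint $\mathsf s$. Both functors extend to differential objects. The category $D/D_{\mathrm{tors}}$ is the localisation of dg modules at the maps $f$ such that $\mathsf qf$ is a homology isomorphism. With these weak equivalences on one side and homology isomorphisms on the other, $\mathsf q$ and $\mathsf s$ both preserve weak equivalences. The counit $\mathsf q\mathsf s\to\mathrm{id}$ is an isomorphism, and the unit becomes one after applying $\mathsf q$. So the two localisations are equivalent.

The object corresponding to $X$ is $\mathsf q\Gamma X$, and its homology is $\pi_*^\cA(X)$.
\end{proof}

\begin{rmk}
The $\infty$--categories in Theorem \ref{thm:main} are presentable. Any combinatorial model categories presenting them are therefore joined by a zig-zag of Quillen equivalences \cite[Section A.3.7]{Lurie}.
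\end{rmk}

Objects with zero differential give the following realisation result.

\begin{cor}
Every object of $\cA(G;R)$ is isomorphic to $\pi_*^\cA(X)$ for some $H\underline R$--module $X$.
\end{cor}

We finish with a consequence whose statement does not mention the model.

\begin{cor}\label{cor:rootdata}
Let $G$ and $G'$ be compact connected Lie groups, and let $k$ be good for both. Suppose there are compatible isomorphisms $W\cong W'$ and $M\cong M'$. Then, for every commutative $k$--algebra $R$, the $\infty$--categories of $H\underline R$--modules in $G$--spectra and in $G'$--spectra are equivalent. This applies to $Sp(d)$ and $SO(2d+1)$ with $k=\bZ_{(p)}$ and $p\geq d+2$.
\end{cor}
\begin{proof}
The elements $s_\alpha$ are exactly the reflections in $W$. If there are any, then $2$ is invertible in $k$, so $k\alpha=(1-s_\alpha)M$. Thus the $W$--module $M$ determines each $\partial_\alpha$ up to a unit. It therefore determines $\cH$, and Theorem \ref{thm:main} applies. The groups $Sp(d)$ and $SO(2d+1)$ have the same Weyl group, of order $2^dd!$, acting on $k^d$ by signed permutations.
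\end{proof}

\end{document}
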